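\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\tf}{\tau^{\mathrm f}}
\newcommand{\erem}{\hfill$\triangle$}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The optimal covariance bound for connection events in bond percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the covariance of the events that two vertices $x$ and $y$ are connected to a given set $A$, for Bernoulli bond percolation on an arbitrary graph with arbitrary edge probabilities.

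We first prove that this covariance is at most $4\delta\log(\sigma/\delta)$. Here $\delta$ is the probability that $x$ and $y$ belong to a common cluster which misses $A$, and $\sigma$ is the probability that they are joined by an open path which avoids $A$. Gladkov and Zimin conjectured that the covariance tends to $0$ uniformly with $\delta$. Our bound determines the exact order of this convergence, which is $\delta\log(1/\delta)$.

We then turn to infinite graphs. In the supercritical phase, the covariance of the infinite clusters and the two-point function of finite clusters agree up to a logarithm, which is already needed on regular trees. On $\ZZ^d$, this bounds the fluctuations of the infinite cluster by the truncated susceptibility, uniformly in the parameter, with a logarithmic factor that stays bounded under hyperscaling.
\end{abstract}

\section{Introduction}
\label{sec:intro}

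Let $G=(V,E)$ be a finite graph whose edges are open independently of each other, the edge $e$ being open with probability $p_e\in[0,1]$. Fix a non-empty set $A\subset V$ and two vertices $x,y\in V\setminus A$, possibly equal. We set $\theta_x=\PP(x\con A)$ and $\theta_y=\PP(y\con A)$, and we consider the covariance
\[
\Gamma=\PP(x\con A,\ y\con A)-\theta_x\theta_y,
\]
which is non-negative by Harris' inequality~\cite{Harris}. We compare it with
\[
\delta=\PP(x\con y,\ x\ncon A)
\qquad\text{and}\qquad
\sigma=\PP(x\con y\text{ off }A).
\]
Note that $\delta\leq\sigma$. When $A$ is sent to infinity, $\Gamma$ and $\delta$ become the two usual truncated two-point functions of supercritical percolation, namely the covariance of the infinite clusters and the probability of a finite connection.

Our aim is to determine how large $\Gamma$ can be in terms of $\delta$, uniformly over all graphs and all edge probabilities.

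This question comes from the work of Gladkov and Zimin~\cite{GZ} on the simulation of site percolation by bond percolation. They observed that $\delta=0$ implies $\Gamma=0$, and conjectured that $\Gamma$ is uniformly small when $\delta$ is small \cite[Proposition~6.1 and Conjecture~6.3]{GZ}. Gladkov~\cite{Gladkov} proved a weaker conjecture from the same paper, in which two of the three probabilities of this type are assumed small, and left this one open. In the other direction, the counterexample to the bunkbed conjecture of Gladkov, Pak and Zimin~\cite{GPZ} is built from graphs on which $\Gamma$ has order $\delta\log(1/\delta)$, so no linear bound can hold. The BK inequality~\cite{BK} only gives $\Gamma\leq\sigma-\delta$, which is of no use when $\sigma$ is much larger than $\delta$.

On $\ZZ^d$, Chayes, Chayes, Grimmett, Kesten and Schonmann~\cite{CCGKS} proved that the standard connectivity functions of the supercritical phase have a common exponential decay rate. Sharp asymptotics for finite connections are obtained in~\cite{CIL} for $d=2$ and in~\cite{AK,FH} for $d\geq3$. These results concern a fixed parameter and large distances, and they rely on the geometry of the lattice.

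We prove that, without any assumption on the graph,
\begin{equation}
\label{eq:intro}
\max(\theta_x,\theta_y)\,\delta\ \leq\ \Gamma\ \leq\ 4\,\delta\log\frac{\sigma}{\delta}\ \leq\ 4\,\delta\log\frac1\delta .
\end{equation}
The first inequality is elementary and known, and the second one is our main result. It shows that the graphs of~\cite{GPZ} are extremal up to a constant factor. Since the loss with respect to $\delta$ is only logarithmic, the inequality preserves exponential decay rates and polynomial decay exponents, which a bound by a smaller power of $\delta$ would not do. The ratio $\sigma/\delta$ makes it effective near the critical point as well. We do not determine the best constant in the second inequality: we show that it lies between $1$ and~$4$.

The proof compares $\Gamma$ with an explicit function of $\delta$, $\sigma$ and $\theta_x$. We show that the difference is concave in the parameter of any edge leaving the known part of the cluster of $x$, and we conclude by induction on the edges. This is a form of the Bellman function method for martingale inequalities, which goes back to Burkholder~\cite{Burkholder}. Explorations of one edge at a time are the main tool of~\cite{GZ,Gladkov}. Apart from Harris' inequality, we only need the conditional association theorem of van den Berg, H\"aggstr\"om and Kahn~\cite{BHK}. That theorem is also combined with deletion and contraction, for a different purpose, in~\cite{OneArm}.

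Section~\ref{sec:first} introduces the comparison function and collects the first properties of $\Gamma$, $\delta$ and $\sigma$. Section~\ref{sec:edge} deals with their dependence on a single edge. In Section~\ref{sec:finite}, we prove the main result, Theorem~\ref{thm:main}, and its optimality. The applications to infinite graphs are given in Section~\ref{sec:infinite}.

\bigskip\noindent\textbf{Notation.}
We write $K_v$ for the vertex set of the open cluster of $v$. We write $v\con B$ if $K_v$ meets $B$, and ``$v\con B$ off $K$'' if some open path from $v$ to $B$ uses no vertex of $K$. The latter event is empty when $v\in K$. We set
\[
u=\PP(x\ncon A)=1-\theta_x .
\]
Logarithms are natural, and expressions such as $\delta\log(\sigma/\delta)$ are equal to $0$ when $\delta=0$.

\section{The comparison function and first properties}
\label{sec:first}

We will repeatedly use the following Markov property. The event $\{K_v=K\}$ only depends on the edges with an endpoint in $K$. Hence, if $K\cap A=\emptyset$ and $\PP(K_v=K)>0$, then for all $w\in V$,
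\begin{equation}
\label{eq:markov}
\PP(w\con A\mid K_v=K)=\varphi_w(K),
\quad\text{where }\ \varphi_w(K):=\PP(w\con A\text{ off }K).
\end{equation}
The function $\varphi_w$ is non-increasing for the inclusion, and $\varphi_w(K)\leq\PP(w\con A)$.

We will also use the following result.

\begin{thm}[{\cite[Theorem~1.3]{BHK}}]
\label{thm:BHK}
Assume that $u>0$, and let $f$ and $g$ be two non-decreasing real functions on the subsets of $V$. Then $f(K_x)$ and $g(K_x)$ are non-negatively correlated under $\PP(\,\cdot\mid x\ncon A)$.
\end{thm}

We begin with two simple inequalities. A slightly stronger form of the second one appears in~\cite[Remark~6.4]{GZ}.

\begin{prop}
\label{prop:first}
We have $\delta\leq u\sigma$ and $\Gamma\geq\max(\theta_x,\theta_y)\,\delta$.
\end{prop}

\begin{proof}
The event defining $\delta$ is the intersection of the increasing event $\{x\con y\text{ off }A\}$ and of the decreasing event $\{x\ncon A\}$. The first claim thus follows from Harris' inequality. Next, by~\eqref{eq:markov},
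\[
\Gamma=u\,\theta_y-\PP(x\ncon A,\ y\con A)
=\EE\left[\one_{x\ncon A}\,\big(\theta_y-\varphi_y(K_x)\big)\right].
\]
The last bracket is non-negative, and it equals $\theta_y$ when $y\in K_x$. Hence $\Gamma\geq\theta_y\delta$. Since $\Gamma$ and $\delta$ are symmetric in $x$ and $y$, we also have $\Gamma\geq\theta_x\delta$.
\end{proof}

By Proposition~\ref{prop:first}, the triple $(u,\delta,\sigma)$ belongs to
\[
\mathcal D=\{(u,\delta,\sigma)\in[0,1]^3,\ \delta\leq u\sigma\}.
\]
We define the \emph{comparison function} $F$ on $\mathcal D$ by
\begin{equation}
\label{eq:F}
F(u,\delta,\sigma)=\delta\left(1-u+3\log u+4\log\frac\sigma\delta\right)
\end{equation}
if $\delta>0$, and by $F(u,0,\sigma)=0$.

\begin{lem}
\label{lem:F}
The function $F$ is continuous on $\mathcal D$ and satisfies
\[
0\leq F(u,\delta,\sigma)\leq4\delta\log\frac\sigma\delta .
\]
\end{lem}

\begin{proof}
If $\delta>0$, then $u>0$, $\sigma>0$ and
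\[
F(u,\delta,\sigma)=\delta(1-u)+\delta\log\frac1u+4\delta\log\frac{u\sigma}{\delta},
\]
where the three terms are non-negative. The upper bound follows from $1-u+3\log u\leq2\log u\leq0$. These two bounds give the continuity at the points where $\delta=0$, and continuity elsewhere is clear.
\end{proof}

\section{Dependence on a single edge}
\label{sec:edge}

As functions of the parameter of one edge, $u$, $\delta$ and $\sigma$ are affine and $\Gamma$ is a polynomial of degree at most two. In Section~\ref{sec:criterion}, we give a condition on such functions under which $F(u,\delta,\sigma)-\Gamma$ is concave. In Section~\ref{sec:leaving}, we check this condition for the edges that leave the cluster of~$x$.

\subsection{A concavity criterion}
\label{sec:criterion}

In this subsection only, $u$, $\delta$, $\sigma$ and $\Gamma$ denote abstract functions of $p\in[0,1]$.

\medskip\noindent\textbf{Assumption (H).}
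The map $p\mapsto(u,\delta,\sigma)$ is affine with values in $\mathcal D$, with $u'\leq0$ and $\sigma'\geq0$, and $\Gamma$ is a polynomial. If $u\equiv0$, then $\Gamma\equiv0$. Otherwise, on $(0,1)$,
\begin{equation}
\label{eq:H}
-\Gamma''\leq2\delta\left(\frac{u'}{u}\right)^2-2(1-u)\,\delta'\,\frac{u'}{u}.
\end{equation}

\medskip
A non-negative affine function on $[0,1]$ is either identically zero or positive on $(0,1)$, so the right-hand side of~\eqref{eq:H} is well defined.

\begin{prop}
\label{prop:concave}
Under Assumption~(H), the function $\Psi=F(u,\delta,\sigma)-\Gamma$ is concave on $[0,1]$.
\end{prop}

\begin{proof}
If $u\equiv0$, then $\delta\equiv0$ and $\Psi\equiv0$. If $u\not\equiv0$ and $\delta\equiv0$, then $\Psi=-\Gamma$, which is concave by~\eqref{eq:H}.

In the remaining case, $u$, $\delta$ and $\sigma$ are positive on $(0,1)$, and we set
\[
r=-\frac{u'}{u}\geq0,\qquad s=\frac{\delta'}{\delta},\qquad t=\frac{\sigma'}{\sigma}\geq0 .
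\]
Since $u$, $\delta$ and $\sigma$ are affine,
\begin{align*}
\big(\delta(1-u)\big)''&=2\delta\,urs,
&(\delta\log u)''&=-\delta\,(2rs+r^2),\\
(\delta\log\sigma)''&=\delta\,(2st-t^2),
&(\delta\log\delta)''&=\delta\,s^2 .
\end{align*}
By~\eqref{eq:F}, this gives
\[
\frac{d^2}{dp^2}F(u,\delta,\sigma)=\delta\left[2urs-6rs-3r^2-4(s-t)^2\right],
\]
whereas~\eqref{eq:H} reads $-\Gamma''\leq\delta\left[2r^2+2(1-u)rs\right]$. Adding the two, we obtain
\[
\Psi''\leq-\delta\left[r^2+4rs+4(s-t)^2\right]
=-\delta\left[\big(r+2(s-t)\big)^2+4rt\right]\leq0 .
\]
Hence $\Psi$ is concave on $(0,1)$. It is continuous on $[0,1]$ by Lemma~\ref{lem:F}, and the result follows.
\end{proof}

\subsection{Edges leaving the cluster of $x$}
\label{sec:leaving}

We now return to percolation. Let $S$ be the set of vertices joined to $x$ by a path, possibly of length zero, all of whose edges have parameter $1$. Almost surely, $S\subset K_x$.

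\begin{prop}
\label{prop:edge}
Let $e=\{z,w\}$ be an edge with $z\in S$ and $w\notin S$. Consider $u$, $\delta$, $\sigma$ and $\Gamma$ as functions of $p=p_e\in[0,1]$, all the other parameters being fixed. Then Assumption~(H) is satisfied.
\end{prop}

\begin{rem}
The edge $e$ is not required to be closed in the events used below. All the probabilities are computed at the current value of $p$, and this is why the correlation inequalities give~\eqref{eq:H} at every point of $(0,1)$.
\erem
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
The probability of any event is affine in $p$. The triple $(u,\delta,\sigma)$ lies in $\mathcal D$ by Proposition~\ref{prop:first}. We have $u'\leq0$ and $\sigma'\geq0$ because the corresponding events are respectively decreasing and increasing. If $u\equiv0$, then $x\con A$ almost surely and $\Gamma\equiv0$. We thus fix $p\in(0,1)$ such that $u>0$, and prove~\eqref{eq:H}.

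\medskip\noindent\textbf{Step 1. Expression of the derivatives.}
For any event $H$,
\[
(1-p)\,\frac{d}{dp}\PP(H)=\PP(H\mid e\text{ is open})-\PP(H).
\]
The right-hand side is the expected variation of $\one_H$ when the edge $e$ is forced to be open. Since $z\in K_x$ almost surely, this operation merges $K_x$ and $K_w$ and leaves the other clusters unchanged. Let
\begin{align*}
D&=\PP(x\ncon A,\ w\con A),\\
\ell&=\PP(x\con y,\ x\ncon A,\ w\con A),\\
g&=\PP(w\con y,\ w\ncon A,\ w\ncon x,\ x\ncon A),\\
h&=\PP(w\con y,\ w\ncon A,\ x\con A).
\end{align*}
The merging destroys the event $\{x\ncon A\}$ with probability $D$. It destroys the event $\{x\con y,\ x\ncon A\}$ with probability $\ell$, and creates it with probability $g$. It creates the event $\{y\con A\}$ exactly when one of the two merged clusters contains $y$ and misses $A$ while the other one meets $A$, which has probability $\ell+h$. Therefore
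\begin{equation}
\label{eq:derivatives}
(1-p)\,u'=-D,\qquad(1-p)\,\delta'=g-\ell,\qquad(1-p)\,\theta_y'=\ell+h .
\end{equation}
Moreover, $\Gamma=\PP(x\con A,\ y\con A)-(1-u)\theta_y$ and the first term is affine in $p$. Hence $\Gamma''=2u'\theta_y'$, that is,
\begin{equation}
\label{eq:second}
-(1-p)^2\,\Gamma''=2D(\ell+h).
\end{equation}

\medskip\noindent\textbf{Step 2. Proof that $u\ell\leq\delta D$.}
By~\eqref{eq:markov},
\[
D=\EE\left[\one_{x\ncon A}\,\varphi_w(K_x)\right]
\quad\text{and}\quad
\ell=\EE\left[\one_{x\ncon A}\,\one_{y\in K_x}\,\varphi_w(K_x)\right],
\]
while $\delta=\EE[\one_{x\ncon A}\one_{y\in K_x}]$. Theorem~\ref{thm:BHK}, applied to the non-decreasing functions $K\mapsto\one_{y\in K}$ and $-\varphi_w$, gives $\ell/u\leq(\delta/u)(D/u)$.

\medskip\noindent\textbf{Step 3. Proof that $uh\leq(1-u)g$.}
Let $B=\{w\con y,\ w\ncon A,\ w\ncon x\}$, which is determined by $K_w$. If $w\ncon A$ and $x\con A$, then $w\ncon x$. Using~\eqref{eq:markov} for the cluster of $w$, we deduce that
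\[
h=\EE\left[\one_B\,\varphi_x(K_w)\right]
\quad\text{and}\quad
g=\EE\left[\one_B\,\big(1-\varphi_x(K_w)\big)\right].
\]
Since $\varphi_x\leq\theta_x=1-u$, we have $h\leq(1-u)\PP(B)$ and $g\geq u\,\PP(B)$, and the claim follows.

\medskip\noindent\textbf{Step 4. Conclusion.}
Using Step~3 and then Step~2,
\[
\ell+h\leq\ell+\frac{1-u}{u}\,g
=\frac{\ell}{u}+\frac{1-u}{u}\,(g-\ell)
\leq\frac{\delta D}{u^2}+\frac{1-u}{u}\,(g-\ell).
\]
We multiply this inequality by $2D/(1-p)^2$. In view of~\eqref{eq:derivatives} and~\eqref{eq:second}, the result is exactly~\eqref{eq:H}.
\end{proof}

\section{The covariance inequality on finite graphs}
\label{sec:finite}

\subsection{Main result}

\begin{thm}
\label{thm:main}
For any finite graph, any edge probabilities, any non-empty set $A\subset V$ and any $x,y\in V\setminus A$,
\begin{equation}
\label{eq:main}
\Gamma\leq F(u,\delta,\sigma)\leq4\,\delta\log\frac\sigma\delta .
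\end{equation}
In addition,
\begin{equation}
\label{eq:main-bis}
\Gamma\leq\delta\left[10+8\log\left(1+\frac{\theta_x\theta_y}{\delta}\right)\right].
\end{equation}
\end{thm}

\begin{rem}
Inequality~\eqref{eq:main-bis} says that $\Gamma=O(\delta)$ unless $\delta$ is much smaller than $\theta_x\theta_y$. Also, since $\delta\log(\sigma/\delta)\leq\sigma-\delta$, inequality~\eqref{eq:main} contains the bound given by the BK inequality, up to the factor~$4$.
\erem
\end{rem}

\begin{rem}
The result is specific to bond percolation. Consider site percolation on a star whose three leaves $x$, $y$ and $a$ are always open and whose center is open with probability $1/2$. For $A=\{a\}$, we have $\delta=0$ and $\Gamma=1/4$.
\erem
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1. Proof of~\eqref{eq:main}.}
The second inequality is part of Lemma~\ref{lem:F}. We fix $G$, $A$, $x$ and $y$, and prove the first one by induction on the number of edges $e$ such that $0<p_e<1$.

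Let $S$ be as in Section~\ref{sec:leaving}. An edge with exactly one endpoint in $S$ has a parameter smaller than $1$. If all these edges have parameter $0$, then $K_x=S$ almost surely. The event $\{x\con A\}$ then has probability $0$ or $1$, so $\Gamma=0\leq F(u,\delta,\sigma)$ by Lemma~\ref{lem:F}. This covers in particular the initial case of the induction.

Otherwise, some edge $e$ with exactly one endpoint in $S$ satisfies $0<p_e<1$. By Propositions~\ref{prop:edge} and~\ref{prop:concave}, $F(u,\delta,\sigma)-\Gamma$ is a concave function of $p_e$ on $[0,1]$. It is non-negative at $p_e=0$ and at $p_e=1$ by the induction hypothesis, and hence on the whole interval.

\medskip\noindent\textbf{Step 2. Proof of~\eqref{eq:main-bis}.}
If $\delta=0$, then $\Gamma=0$ by Step~1. Assume that $\delta>0$, and set $\gamma=\Gamma/\delta\geq0$ and $\mu=\theta_x\theta_y/\delta$. When $x\con y$, either both vertices are connected to $A$ or neither is. Hence $\sigma\leq\delta+\theta_x\theta_y+\Gamma$, and~\eqref{eq:main} gives
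\[
\gamma\leq4\log(1+\mu+\gamma)\leq4\log(1+\mu)+4\log(1+\gamma).
\]
The function $\gamma\mapsto4\log(1+\gamma)-\gamma/2$ is maximal at $\gamma=7$, where its value is less than $5$. Therefore $\gamma/2\leq5+4\log(1+\mu)$.
\end{proof}

As a first consequence, the fluctuations of the set $K_A$ of vertices connected to $A$ are controlled by the sizes of the other clusters.

\begin{cor}
\label{cor:finite-variance}
Let $M=\EE\big[\sum_K|K|^2\big]$, where the sum is over the clusters that do not meet $A$. Then
\[
\Var(|K_A|)\leq4M\log\frac{|V|^2}{M}.
\]
\end{cor}

\begin{proof}
Write $\Gamma(x,y)$ and $\delta(x,y)$ for the quantities associated with the pair $(x,y)\in V^2$. Both vanish if $x$ or $y$ belongs to $A$. We have $\Var(|K_A|)=\sum_{x,y}\Gamma(x,y)$ and $M=\sum_{x,y}\delta(x,y)$. The result follows from $\Gamma\leq4\delta\log(1/\delta)$ and from the concavity of $\delta\mapsto\delta\log(1/\delta)$.
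\end{proof}

\subsection{Optimality}

Fix $\rho,\alpha,\beta\in(0,1)$. For $m\geq2$, let $G_m$ consist of a path $x=x_0,x_1,\ldots,x_m=y$ and of a vertex $a$ adjacent to all the $x_i$, and let $A=\{a\}$. The edges of the path have parameter $\rho$. The edge $\{a,x_i\}$ has parameter $\alpha$ if $0<i<m$, and parameter $1-\beta$ if $i\in\{0,m\}$. We set
\[
\lambda=\rho(1-\alpha)\qquad\text{and}\qquad\kappa=\frac{1-\rho}{1-\lambda}.
\]
For $\alpha=1-\rho$ and $\beta=\rho$, these are the graphs of~\cite{GPZ}, where the linear growth of $\Gamma/\delta$ was established. We redo the computation with general parameters.

\begin{prop}
\label{prop:fan}
On $G_m$, we have $\delta=\beta^2\rho\lambda^{m-1}$, $\sigma=\rho^m$ and, when $m\to\infty$,
\[
\Gamma=\delta\,\big(\alpha\kappa\,m+O(1)\big).
\]
\end{prop}

\begin{proof}
The formulas for $\delta$ and $\sigma$ are immediate. If the path is not entirely open, let $k$ be the number of edges before its first closed edge, and let $l$ be the number of edges after its last closed edge. Summing over $k$,
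\[
\PP(x\ncon a)=\PP(y\ncon a)=\delta+\beta(1-\rho)\sum_{k=0}^{m-1}\lambda^k=\beta\kappa+O(\lambda^m).
\]
The first and the last closed edges coincide when $k+l=m-1$, and they are distinct when $k+l\leq m-2$. Hence
\[
\PP(x\ncon a,\ y\ncon a)=\delta+\beta^2(1-\rho)\,m\lambda^{m-1}+\beta^2(1-\rho)^2\sum_{j=0}^{m-2}(j+1)\lambda^j .
\]
The last sum equals $\big(1-(1-\lambda)m\lambda^{m-1}-\lambda^m\big)/(1-\lambda)^2$. Since $\Gamma$ is also the covariance of the events $\{x\ncon a\}$ and $\{y\ncon a\}$, we obtain
\[
\Gamma=\beta^2(1-\rho)(1-\kappa)\,m\lambda^{m-1}+O(\lambda^m).
\]
It remains to observe that $(1-\rho)(1-\kappa)=\rho\alpha\kappa$.
\end{proof}

Let $\omega(\varepsilon)$ be the supremum of $\Gamma$ over all finite graphs, edge probabilities and choices of $A$, $x$ and $y$ such that $\delta\leq\varepsilon$. The conjecture of~\cite{GZ} states that $\omega(\varepsilon)\to0$ when $\varepsilon\to0$. The next result gives the exact order of~$\omega$.

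\begin{thm}
\label{thm:optimal}
We have $\omega(\varepsilon)\leq4\varepsilon\log(1/\varepsilon)$ for all $\varepsilon\in(0,1/e]$, and
\[
\liminf_{\varepsilon\to0}\frac{\omega(\varepsilon)}{\varepsilon\log(1/\varepsilon)}\geq\frac14 .
\]
Moreover, the constant $4$ in the bound $\Gamma\leq4\delta\log(\sigma/\delta)$ cannot be replaced by a number smaller than~$1$.
\end{thm}

\begin{proof}
The upper bound follows from~\eqref{eq:main}, because $\sigma\leq1$ and $\delta\mapsto\delta\log(1/\delta)$ is increasing on $(0,1/e]$.

For the lower bound, take $\alpha=1-\rho$, so that $\lambda=\rho^2$ and $\kappa=1/(1+\rho)$. For $\varepsilon$ small, choose $m$ such that $\lambda\varepsilon<\delta\leq\varepsilon$ on $G_m$. Then $m$ is equivalent to $\log(1/\varepsilon)/(2\log(1/\rho))$ when $\varepsilon\to0$. By Proposition~\ref{prop:fan}, the lower limit is at least
\[
\frac{\rho^2(1-\rho)}{2(1+\rho)\log(1/\rho)},
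\]
which tends to $1/4$ when $\rho\to1$.

Finally, for fixed parameters, Proposition~\ref{prop:fan} gives
\[
\frac{\Gamma}{\delta\log(\sigma/\delta)}\xrightarrow[m\to\infty]{}\frac{\alpha\kappa}{-\log(1-\alpha)},
\]
and this limit tends to $1$ when $\alpha\to0$ with $\rho$ fixed.
\end{proof}

\begin{rem}
The construction of~\cite{GPZ} requires a graph with three terminals $x$, $y$ and $a$ such that
\[
\PP(xya)\,\PP(x|y|a)-\PP(xa|y)\,\PP(ya|x)\geq400\,\delta,
\]
where the bars separate distinct clusters. The left-hand side equals $\Gamma-\delta\,\PP(xya)$. By Theorem~\ref{thm:main}, any such graph satisfies $\delta\leq e^{-100}$. Thus no other choice of graph can meet this requirement without a very small value of~$\delta$.
\erem
\end{rem}

\section{Infinite graphs}
\label{sec:infinite}

Let $G$ now be an infinite, connected and locally finite graph, with arbitrary edge probabilities. Let $K_\infty$ be the union of the infinite clusters. For $x,y\in V$, we set $\theta_x=\PP(x\in K_\infty)$ and
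\begin{gather*}
\tau(x,y)=\PP(x\con y),\qquad\tf(x,y)=\PP(x\con y,\ x\notin K_\infty),\\
\Gamma(x,y)=\PP(x\in K_\infty,\ y\in K_\infty)-\theta_x\theta_y .
\end{gather*}
When there is at most one infinite cluster, $\tau(x,y)-\theta_x\theta_y=\tf(x,y)+\Gamma(x,y)$. The results below do not require this uniqueness.

\begin{thm}
\label{thm:infinite}
For all $x,y\in V$,
\[
\max(\theta_x,\theta_y)\,\tf(x,y)\leq\Gamma(x,y)\leq4\,\tf(x,y)\log\frac{\tau(x,y)}{\tf(x,y)}
\]
and
\begin{equation}
\label{eq:infinite-bis}
\Gamma(x,y)\leq\tf(x,y)\left[10+8\log\left(1+\frac{\theta_x\theta_y}{\tf(x,y)}\right)\right].
\end{equation}
In particular, if $\inf_x\theta_x>0$, then $\log\Gamma(x,y)/\log\tf(x,y)\to1$ uniformly when $\tf(x,y)$ tends to $0$ through positive values.
\end{thm}

\begin{rem}
The logarithm is needed even on transitive graphs. Consider the $(k+1)$-regular tree, $k\geq2$, with a constant parameter $p\in(1/k,1)$. The vertices of the geodesic from $x$ to $y$ are connected to infinity without using its edges independently of each other. This happens with some probability $\alpha\in(0,1)$ for the inner vertices, and with some probability $1-\beta\in(0,1)$ for $x$ and $y$. Proposition~\ref{prop:fan} therefore applies with $\rho=p$, and $\Gamma(x,y)/\tf(x,y)$ grows linearly with the distance between $x$ and $y$.
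\erem
\end{rem}

\begin{rem}
On $\ZZ^d$ with a constant parameter $p\in(0,1)$, opening a geodesic and closing all the other edges that touch it shows that $\log(1/\tf(0,y))\leq C(1+|y|)$, for some $C=C(p,d)$. Hence $\Gamma(0,y)\leq4C(1+|y|)\,\tf(0,y)$. The asymptotics of~\cite{CIL,AK,FH} thus determine $\Gamma$ up to one power of the distance.
\erem
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $V_n$ be the ball of radius $n$ around $x$, with $n$ so large that $y\in V_n$. Consider the finite graph formed by the edges with at least one endpoint in $V_n$, and let $A_n$ be the set of its vertices outside $V_n$. When $n\to\infty$, the events $\{x\con A_n\}$ and $\{y\con A_n\}$ decrease to $\{x\in K_\infty\}$ and $\{y\in K_\infty\}$. The corresponding probabilities $\delta$ and $\sigma$ increase to $\tf(x,y)$ and $\tau(x,y)$. The inequalities follow by passing to the limit in Proposition~\ref{prop:first} and Theorem~\ref{thm:main}. The last assertion follows by taking logarithms and using $\tau\leq1$.
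\end{proof}

Our last application concerns the fluctuations of the infinite cluster on $\ZZ^d$, with a constant parameter $p\in(0,1)$. Let $\theta=\theta_0$, and define the truncated susceptibility and the associated length by
\[
\chi=\sum_{y\in\ZZ^d}\tf(0,y)
\qquad\text{and}\qquad
\xi=1+\frac1\chi\sum_{y\in\ZZ^d}|y|\,\tf(0,y).
\]

\begin{cor}
\label{cor:Zd}
There exists a constant $C_d$, which only depends on $d$, such that, for all $p\in(0,1)$ for which $\chi$ and $\xi$ are finite and for all finite $\Lambda\subset\ZZ^d$,
\[
\Var\big(|K_\infty\cap\Lambda|\big)\leq C_d\,|\Lambda|\,\chi\,\log\left(e+\frac{\theta^2\xi^d}{\chi}\right).
\]
\end{cor}

\begin{rem}
Hyperscaling predicts that $\theta^2\xi^d/\chi$ remains bounded when $p\downarrow p_c$ in dimensions $d<6$. Whenever this holds, the variance per site is $O(\chi)$. In every dimension, the logarithm is $O(1+\log\xi)$ as long as $\chi$ is bounded away from~$0$.
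\erem
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:Zd}]
Since $\Gamma\geq0$, the variance is at most $|\Lambda|\sum_y\Gamma(0,y)$. Set $t_y=\tf(0,y)>0$ and
\[
q_y=\chi\,\xi^{-d}\,(1+|y|/\xi)^{-d-1}.
\]
Since $\xi\geq1$, we have $\sum_yq_y\leq C\chi$ for a constant $C$ that only depends on $d$. Moreover,
\[
1+\frac{\theta^2}{t_y}\leq\left(1+\frac{\theta^2}{q_y}\right)\left(1+\frac{q_y}{t_y}\right)
\leq\left(1+\frac{\theta^2\xi^d}{\chi}\right)\left(1+\frac{|y|}{\xi}\right)^{d+1}\left(1+\frac{q_y}{t_y}\right).
\]
Taking logarithms and using $\log(1+s)\leq s$ for the last two factors, we obtain
\begin{align*}
\sum_yt_y\log\left(1+\frac{\theta^2}{t_y}\right)
&\leq\chi\log\left(1+\frac{\theta^2\xi^d}{\chi}\right)+\frac{d+1}{\xi}\sum_y|y|\,t_y+\sum_yq_y\\
&\leq\chi\left[\log\left(1+\frac{\theta^2\xi^d}{\chi}\right)+d+1+C\right].
\end{align*}
Summing~\eqref{eq:infinite-bis} over $y$ now gives the result.
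\end{proof}

\end{document}
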